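\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kre}{\mathrm{Kre}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{State models for the Kauffman polynomial come from the $B_2$ spider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg \cite{Kuperberg:jaeger} showed that Jaeger's Higman-Sims state model
for the Kauffman polynomial is a state model for the $B_2$ spider. We prove a
converse. Apart from Potts models, their tensor squares, a family with four
states, and models that do not distinguish over-crossings from
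under-crossings, every checkerboard state model for the Kauffman polynomial
comes from the $B_2$ spider. We also exclude infinitely many of the candidates
for a $B_2$ model: there is no triangle-free Krein graph $\Kre(r)$ with
$r\equiv 4 \pmod 8$.
\end{abstract}

\section{Introduction}

The Kauffman polynomial \cite{Kauffman:regular} is an invariant of framed
links with two parameters, $Q$ and $Q^d$. At a few points it can be computed by
a checkerboard state model, or spin model \cite{Jones:pacific}, which is a sum
over all ways of labelling the black regions of a link projection by elements
of a finite set. The most striking example is Jaeger's model on the Higman-Sims
graph \cite{Jaeger:spin,delaHarpe:jaeger}. Kuperberg \cite{Kuperberg:jaeger}
explained it by showing that it satisfies the skein relations of the $B_2$
spider \cite{Kuperberg:spiders}, which describes the representations of
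$U_q(\mathrm{sp}(4))$ and yields the Kauffman polynomial along the line $d=-4$.
This leaves open whether there are similar models for other quantum groups, or
at values of $d$ that belong to no quantum group.

We use the standard local definition of a model. Let $S$ be a set of $n$
states, let $I$ and $N$ be the identity matrix and the all-ones matrix on $S$,
and let $\circ$ be the entrywise product. A \emph{Kauffman model} consists of
symmetric complex matrices $W_+$ and $W_-$, a square root $x$ of $n$, and
nonzero numbers $Q$ and $\alpha$, such that for all $a,b,c\in S$,
\begin{gather}
W_+\circ W_- = N, \qquad W_+W_- = nI, \label{etwo}\\
\sum_{v\in S} W_+(a,v)W_+(b,v)W_-(c,v) = x\,W_+(a,b)W_-(a,c)W_-(b,c),
  \label{ethree}\\
W_+(a,a)=\alpha, \qquad W_+N = x\alpha^{-1}N, \label{eone}\\
W_+-W_- = (Q-Q^{-1})(xI-N). \label{eskein}
\end{gather}
Equations~\eqref{etwo} and \eqref{ethree} express the second and third
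Reidemeister moves, equation~\eqref{eone} evaluates a curl, and
equation~\eqref{eskein} is Kauffman's skein relation. The value of a loop is
$x$. We write $\alpha=Q^{d-1}$, with the convention that $d=x$ when
$Q=\alpha=1$.

By equations~\eqref{etwo} and \eqref{eskein}, each off-diagonal entry of $W_+$
is $-Q$ or $Q^{-1}$. The \emph{graph} $J$ of the model joins two distinct
states when the entry is $-Q$. There are three symmetries of the definition. We
may negate $W_\pm$, $Q$, and $\alpha$. We may exchange $W_+$ with $W_-$ and
invert $Q$ and $\alpha$. We may also replace $Q$ by $-Q^{-1}$, which replaces
$J$ by its complement when $Q^2\ne-1$.

A graph is \emph{primitive} if it and its complement are both connected. A
strongly regular graph is \emph{3-point regular} if the number of common
neighbors of three vertices depends only on the subgraph that they induce.
Jaeger \cite{Jaeger:spin} proved that a primitive graph with at least five
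vertices is the graph of a Kauffman model if and only if it is 3-point regular
and formally self-dual. Edge \cite{Edge:spin} later extended this criterion to
Yang-Baxter planar algebras. The criterion does not say which graphs satisfy
it. Apart from conference graphs, the formally self-dual graphs are those of
Latin square or negative Latin square type, and they form one of the two-parameter
families left open in the analysis of 3-point regular graphs by Cameron,
Goethals, and Seidel \cite{CGS}.

The graphs that fit Kuperberg's construction are the pentagon and the
\emph{Krein graphs} $\Kre(r)$, which are the strongly regular graphs with
parameters
$$(n,k,\lambda,\mu)=\bigl(r^2(r+3)^2,\ r(r^2+3r+1),\ 0,\ r(r+1)\bigr).$$
The Clebsch graph is $\Kre(1)$ and the Higman-Sims graph is $\Kre(2)$. In this
paper, we show that the rest of Jaeger's family contains nothing unexpected.

\begin{theorem}\label{tmain}
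Up to the three symmetries, every Kauffman model is of one of the following
types.
\begin{enumerate}
\item[(a)] $J$ is complete or empty, so that the model is a Potts model.
\item[(b)] $n=4$ and $J$ consists of two disjoint edges.
\item[(c)] $d=4$, $J$ is the $x\times x$ lattice graph with $x\ge3$, and the
model is the tensor square of a Potts model.
\item[(d)] $Q=1$, $W_+=W_-$ is a Hadamard matrix, and $x=\pm2^j$ with $j\ge2$.
\item[(e)] $d=-4$, the complement of $J$ is the pentagon or a Krein graph
$\Kre(r)$ with $r\ge2$, and the model comes from the $B_2$ spider.
\end{enumerate}
\end{theorem}

Types (a), (b), and (c) are well known to exist. So is type (d), for every $j$
and both signs: given a nondegenerate quadratic form $\kappa$ on $\F_2^{2j}$,
take $W_\pm(a,b)=(-1)^{\kappa(a+b)}$ and $x=\sum_v(-1)^{\kappa(v)}$. A model of
type (d) is blind to crossing changes. Thus any new value of the Kauffman
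polynomial given by a model requires a new Krein graph.

Gavrilyuk and Makhnev \cite{GM} proved that $\Kre(3)$ does not exist, and
Makhnev \cite{Makhnev} treated $\Kre(4)$; see also \cite{CMN,Akiyama}. To our
knowledge, no other value of $r$ has been excluded. Our second result excludes
an arithmetic progression.

\begin{theorem}\label{tkrein}
There is no Krein graph $\Kre(r)$ with $r\equiv4\pmod 8$.
\end{theorem}

We do not prove that the Higman-Sims graph is the last Krein graph. The values
$r\ge5$ with $r\not\equiv4\pmod8$ remain open.

To prove Theorem~\ref{tmain}, we compute the ranks of the antisymmetrizers in
the braid group representations given by a model, and we use the fact that
ranks are integers. The representations are due to Jones \cite{Jones:pacific}.
The formulas for the antisymmetrizers and their traces are known
\cite{HS:bmw,Wenzl}, and the integrality of $d$ is close to Wenzl's
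classification of positive Markov traces \cite{Wenzl}. The new steps are the
divisibility arguments in Lemmas~\ref{lodd} and \ref{lfour}. The proof of
Theorem~\ref{tkrein} adapts an idea that Bannai, Munemasa, and Venkov
\cite{BMV} used for tight spherical designs, namely to control the dual of a
lattice with integer-valued combinations of moment identities. A Lorentzian
lattice similar to ours appears in Akiyama's work on the second subconstituent
of $\Kre(3)$ \cite{Akiyama}.

\section{Graphs, braids, and antisymmetrizers}

Throughout, we let
$$q=Q^2,\quad t=q+q^{-1},\quad z=Q-Q^{-1},\quad
[i]=\frac{Q^i-Q^{-i}}{Q-Q^{-1}},\quad \{i\}=Q^i+Q^{-i},$$
with $[i]=i$ when $Q=1$. Thus $[2]^2=t+2$, $[3]=t+1$, and $[4]=[2]t$. We will
often use the identity $[i]\{j\}=[i+j]+[i-j]$.

Fix a Kauffman model whose graph $J$ is neither complete nor empty, so that
$[2]\ne0$. If $A$ is the adjacency matrix of $J$, then
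$$W_+=Q^{-1}N-[2]A+(\alpha-Q^{-1})I,$$
and $J$ is regular by equation~\eqref{eone}. On the space of functions with sum
zero, equations~\eqref{etwo} and \eqref{eskein} give $W_+-nW_+^{-1}=zx$. The
eigenvalues of $W_+$ on this space are therefore $-xQ^{-1}$ and $xQ$. Both
occur, since $J$ is neither complete nor empty. Call the corresponding
eigenvalues of $A$ respectively $\theta$ and $-1-\eta$. Then $J$ is strongly
regular, and passing to the complement exchanges $\theta$ and $\eta$. Comparing
eigenvalues, and using the diagonal of equation~\eqref{eskein}, we find
\begin{equation}
x=\theta+\eta+1,\qquad \alpha=Q\theta-Q^{-1}\eta,\qquad
\alpha^{-1}=Q^{-1}\theta-Q\eta. \label{ealpha}
\end{equation}
Consequently
\begin{equation}
\theta^2+\eta^2-t\theta\eta=1. \label{econic}
\end{equation}
The row sum in equation~\eqref{eone} determines the valence $k$, and the usual
relations between the parameters and eigenvalues of a strongly regular graph
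give
\begin{equation}
k=(\eta+1)(\theta+\eta),\qquad \lambda=\eta^2+\theta-1,\qquad
\mu=\eta(\eta+1). \label{eparam}
\end{equation}

If $J$ is disconnected, then $\mu=0$ and $k>0$. This forces $\eta=0$ and
$\theta=1$, which is type (b). \emph{From now on we assume that $J$ is
primitive.} Then $k$ and $\mu$ are positive both for $J$ and for its
complement, so $\theta$ and $\eta$ are both positive or both less than $-1$.

Fix a state $o$. Let $H_K$ be the space of functions of
$(v_1,\ldots,v_K)\in S^K$, and put $v_0=o$. For $1\le i\le K$, define operators
on $H_K$ as follows. The operators $g_{2i-1}$ and $e_{2i-1}$ multiply by
$W_-(v_{i-1},v_i)$ and by $xI(v_{i-1},v_i)$. The operators $g_{2i}$ and
$e_{2i}$ apply the matrices $W_+/x$ and $N/x$ to the variable $v_i$. All of
these operators are symmetric, and two of them commute if their indices differ
by at least 2. Written out in matrix entries,
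equations~\eqref{etwo}--\eqref{eskein} give the Birman-Murakami-Wenzl relations
\cite{BW,Murakami}, for $|i-j|=1$:
\begin{equation}\label{ebmw}
\begin{gathered}
g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=\alpha^{-1}e_i,\qquad
g_ig_jg_i=g_jg_ig_j,\\
e_ie_je_i=e_i,\qquad g_ig_je_i=e_je_i,\qquad e_ig_jg_i=e_ie_j.
\end{gathered}
\end{equation}
In particular,
\begin{equation}
(g_i+Q^{-1})(Q-g_i)=z\alpha^{-1}e_i. \label{equad}
\end{equation}

We first dispose of the conference graphs. The next lemma is due to Jaeger
\cite{Jaeger:spin}; we include a proof because we need the parameters of the
model as well as its graph.

\begin{lemma}\label{lconf}
If $\theta=\eta$, then either $x=3$ and $(\theta,\eta)=(t,1)$, or $n=5$ and
$(\theta,\eta)=(-t,1-t^2)$.
\end{lemma}

\begin{proof}
In $H_1$, let $P$ be the restriction to the neighbors of $o$, and let $p$ be a
function with sum zero supported on these neighbors. Then $g_1p=-Q^{-1}p$ and
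$e_2p=0$, so $e_1g_2p=0$ by \eqref{ebmw}. Hence $g_1g_2p=(Q-[2]P)g_2p$. The
space of such $p$ is preserved by
$$B=Pg_2=-Q^{-1}-\frac{[2]}{x}(A_o-\theta),$$
where $A_o$ is the adjacency matrix of the regular graph induced on the
neighbors of $o$. By equation~\eqref{equad}, the identity
$Pg_2g_1g_2p=Pg_1g_2g_1p$ becomes
$$([2]B-Q^2)(B+Q^{-1})p=0.$$
So each eigenvalue of $A_o$ on this space is $\theta$ or $\theta-x+x/(t+2)$.
The second one occurs, for otherwise the induced graph would be complete or
empty and $\theta$ would be $-1$ or $0$. Thus $x/(t+2)$ is an algebraic
integer.

When $\theta=\eta=(x-1)/2$, equation~\eqref{econic} gives
$$\frac{4x}{t+2}=x+\frac1{x-2},$$
so $x-2$ is a unit. If $x$ is rational, then $x=3$ and $\theta=\eta=t=1$.
Otherwise the norm $4-n$ is $\pm1$, and $n=5$ by primitivity. In this case
$\theta^2+\theta=1$ and $t=2-\theta^{-2}=-\theta$.
\end{proof}

\emph{Now assume that $\theta\ne\eta$.} Then $J$ is not a conference graph, so
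$\theta$ and $\eta$ are integers. By equation~\eqref{econic},
$$t=2+\frac{(\theta-\eta)^2-1}{\theta\eta}$$
is rational and at least 2. Hence $Q$ and $\alpha$ are real, and by the three
symmetries we may assume that $Q\ge1$ and $\alpha>0$. We take $d$ to be real
and put $m=d/2$. Equation~\eqref{ealpha} then says that
\begin{equation}
\theta=\frac{[d]}{[2]},\qquad \eta=\frac{[d-2]}{[2]},\qquad
x=1+[d-1]=[m]\{m-1\}. \label{ecount}
\end{equation}
This holds when $Q=1$ as well, since then $\alpha=\theta-\eta=1$ and
$d=x=2\theta$.

Define operators by
$$\gamma_j=\frac{z}{1+\alpha Q^{1-2j}},\qquad
R_j=Q^j-[j](g_j+\gamma_je_j),\qquad
F_1=1,\qquad F_{j+1}=\frac{F_jR_jF_j}{[j+1]}.$$
The denominators are positive. The operators $F_{2K}$ and $F_{2K+1}$ are
defined on $H_K$, and on every later space.

\begin{lemma}\label{lanti}
The operator $F_j$ is the orthogonal projection onto the space $U_j$ on which
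$g_1,\ldots,g_{j-1}$ all act by $-Q^{-1}$.
\end{lemma}

\begin{proof}
We use induction. Since $\alpha^{-1}\ne-Q^{-1}$, the operators
$e_1,\ldots,e_{j-1}$ vanish on $U_j$. The operator $F_{j+1}$ is symmetric, its
image lies in $U_j$, and it is the identity on $U_{j+1}$ because
$Q^j+[j]Q^{-1}=[j+1]$. It remains to show that $G=g_j+Q^{-1}$ annihilates its
image. For $j=1$ this follows from equation~\eqref{equad}. For $j\ge2$, the
operator $F_{j-1}$ commutes with $g_j$ and $e_j$, so
$$[j]\,F_jR_jF_j=F_{j-1}R_{j-1}R_jF_j,$$
and it suffices to show that $GR_{j-1}R_jp=0$ for $p\in U_j$.

Abbreviate $g=g_j$, $e=e_j$, $h=g_{j-1}$, and $f=e_{j-1}$. The relation
$fgh=fe$ gives $fgp=-Qfep$, and the definition of $\gamma_j$ gives
$\gamma_{j-1}(\gamma_j-Q)=-Q^{-1}\gamma_j$. Expanding, we obtain
$$\frac{R_{j-1}R_jp}{[j]}=Q^{j-1}(Q-g)p+[j-1]hgp-\gamma_jQ^{j-1}ep
+[j-1]\gamma_j(h-Q^{-1}f)ep.$$
The braid relation gives $Ghgp=0$. The relations $ghe=fe$ and
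$gfe=h^{-1}e=(h-z+zf)e$ give $G(h-Q^{-1}f)e=zQ^{-1}e$. Together with
equation~\eqref{equad}, this shows that $G$ takes the right side to $ep$ times
$$Q^{j-1}z\alpha^{-1}-\gamma_jQ^{j-1}(\alpha^{-1}+Q^{-1})
+\gamma_j(Q^{j-2}-Q^{-j}).$$
This coefficient is zero, since $z=\gamma_j(1+\alpha Q^{1-2j})$.
\end{proof}

Let $D_j$ be the rank of $F_j$ on $H_K$ for $K=\lfloor j/2\rfloor$, and let
$\qbin{d}{j}=\prod_{i=1}^j[d+1-i]/[i]$.

\begin{lemma}\label{lrank}
Put $w_j=D_j$ if $j$ is even and $w_j=xD_j$ if $j$ is odd. Then
$$w_j=\frac{\{m-j\}}{\{m\}}\qbin{d}{j}=\qbin{d-1}{j}+\qbin{d-1}{j-1}.$$
\end{lemma}

\begin{proof}
We have $w_j=x^j\tr(F_j)/n^K$, where the trace is taken on any $H_K$ with
$K\ge\lfloor j/2\rfloor$. We claim that
$$\tr(F_jg_j)=\frac{\alpha}{x}\tr F_j,\qquad \tr(F_je_j)=\frac1x\tr F_j.$$
If $j=2i-1$, then $F_j$ does not involve $v_i$, and the claim follows by
averaging over $v_i$. If $j=2i$, then $F_j$ is block diagonal with respect to
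$v_i$, and the claim follows from the diagonal entries of $W_+$ and $N$.
Therefore
$$[j+1]w_{j+1}=\bigl(xQ^j-[j]\alpha-[j]\gamma_j\bigr)w_j.$$
Now $xQ^j-[j]\alpha=Q^j+[d-1-j]$ and $Q^j-[j]\gamma_j=\{m\}/\{m-j\}$, so the
factor in parentheses is
$$[d-1-j]+\frac{\{m\}}{\{m-j\}}=\frac{\{m-j-1\}}{\{m-j\}}[d-j].$$
Since $w_1=x$, this proves the first equality. The second follows from
$[d-j]+[j]=[m]\{m-j\}$ and $[d]=[m]\{m\}$.
\end{proof}

\section{The classification}

We keep the assumptions that $J$ is primitive, $\theta\ne\eta$, $Q\ge1$, and
$\alpha>0$. We extract three conclusions from the integrality of ranks.

\begin{lemma}\label{lint}
The numbers $m$ and $t$ are integers.
\end{lemma}

\begin{proof}
If $Q=1$, then $m=\theta$ and $t=2$. Suppose that $Q>1$. Since $x$ is an
integer, Lemma~\ref{lrank} shows by induction that every $\qbin{d-1}{j}$ is an
integer. By the $q$-binomial theorem,
$$\sum_{j\ge0}\qbin{d-1}{j}s^j
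=\prod_{i\ge0}\frac{1-q^{d-1-i}y}{1-q^{-i}y},\qquad y=-Q^{-d}s.$$
The right side is meromorphic in the whole plane. A theorem of Borel
\cite{Borel} says that a power series with integer coefficients which extends
meromorphically to a disk $|s|<\rho$ with $\rho>1$ is a rational function. If
$d$ were not an integer, then no pole of the product would be cancelled, and
there would be infinitely many. So $d$ is an integer.

The integer $\theta+\eta=[d-1]$ has absolute value at least 3. Hence
$|d-1|\ge2$, and $[d-1]$ is, up to sign, a monic integer polynomial of positive
degree in $[2]$. Thus $[2]$ is an algebraic integer, and the rational number
$t=[2]^2-2$ is an integer. If $d$ were odd, then $[d]=[2]\theta$ would be
congruent to $\pm1$ modulo $[2]$, and $[2]$ would be a unit. This is impossible
because $[2]^2$ is an integer greater than 1.
\end{proof}

In particular, $Q$ is an algebraic unit.

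\begin{lemma}\label{lodd}
The integer $m$ has no odd prime factor.
\end{lemma}

\begin{proof}
Suppose that an odd prime $p$ divides $m$. By Lemma~\ref{lrank} and
equation~\eqref{ecount},
$$[p]\{m-1\}D_p=\{m-p\}\qbin{d-1}{p-1}.$$
For the moment, regard the right side as a Laurent polynomial with integer
coefficients in an indeterminate $Q$. At a root of $[p]$, the number $q$ is a
primitive $p$th root of unity and $Q^d=q^m=1$. There we have $[d-i]=-[i]\ne0$
for $0<i<p$, so the binomial coefficient is $(-1)^{p-1}=1$, while
$\{m-p\}=2Q^{p-m}$. Up to a power of $Q$, the polynomial $[p]$ is monic with
simple roots. So the right side is congruent to $2Q^{p-m}$ modulo $[p]$ in
$\Z[Q^{\pm1}]$.

Returning to the actual value of $Q$, we conclude that $[p]$ divides 2 in the
ring of algebraic integers. But $[p]$ is an integer polynomial in $t$, so it is
a rational integer, and $[p]\ge p$ because $Q>0$. This is a contradiction.
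\end{proof}

The last lemma uses more than the total rank of an antisymmetrizer. The
operator $F_4$ splits into blocks indexed by the states, and each block has its
own rank.

\begin{lemma}\label{lfour}
If 4 divides $m$, then $t=2$.
\end{lemma}

\begin{proof}
Let $u_i=[2i]/[2]$. These are integers, with $u_0=0$, $u_1=1$, and
$u_{i+1}=tu_i-u_{i-1}$. We have $\theta=u_m$ and $\eta=u_{m-1}$, and we put
$\zeta=u_{m-2}$. Then
\begin{equation}\label{efactor}
\theta=\frac{[m]\{m\}}{[2]},\qquad \eta+1=\frac{[m]\{m-2\}}{[2]},\qquad
\zeta+1=\frac{[m-1]\{m-3\}}{[2]}.
\end{equation}
Equation~\eqref{econic} says that $\theta\zeta=\eta^2-1$, so
$\lambda=\theta(\zeta+1)$. Lemma~\ref{lrank} gives
\begin{equation}
(t+1)D_3=(\zeta+1)(\theta+\eta),\qquad\text{that is,}\qquad
\frac{(t+1)D_3}{k}=\frac{\zeta+1}{\eta+1}. \label{edthree}
\end{equation}

On $H_1$, the operator $F_2$ is the restriction to the neighbors of $o$, and
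$R_2$ has constant diagonal. So the diagonal entries of $F_3$ are $D_3/k$ at
the neighbors of $o$ and zero elsewhere. On $H_2$, the operator $F_4$ is block
diagonal with respect to $v_2$. Choose a neighbor $c$ of $o$. The block $v_2=c$
is a projection, so its trace $D$ is an integer. In this block, $R_3$ is
multiplication by a function of $v_1$. Its value is $[4]$ if $v_1$ is adjacent
to $c$, and $-[2]$ if $v_1$ is distinct from $c$ and not adjacent to it. At
$v_1=c$ its value is
$$-[2]+[3](Q-\alpha^{-1}-\gamma_3x)=-[2]-[3]\frac{z^2[m][2]}{\{m-3\}},$$
where we have used $zx=(1+\alpha Q^{-1})(Q-\alpha^{-1})$. Exactly $\lambda$
neighbors of $o$ are adjacent to $c$. Taking the trace of $[4]F_4=F_3R_3F_3$ in
the block and dividing by $[2]$, we get
$$tD=\frac{D_3}{k}\left((t+1)\lambda-k-(t+1)\frac{z^2[m]}{\{m-3\}}\right).$$
By equations~\eqref{efactor} and \eqref{edthree},
$$\frac{(t+1)D_3}{k}\cdot\frac{z^2[m]}{\{m-3\}}=\frac{z^2[m-1]}{\{m-2\}}
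=\frac{\{m\}}{\{m-2\}}-1=\frac{\theta}{\eta+1}-1.$$
Therefore
\begin{equation}
tD=\frac{\theta\bigl((\zeta+1)^2-1\bigr)}{\eta+1}+1-D_3
=(\eta-1)(\zeta+2)+1-D_3. \label{ekey}
\end{equation}

Modulo $t$, the sequence $u_i$ repeats the values $0,1,0,-1$. If 4 divides $m$,
then $(\theta,\eta,\zeta)\equiv(0,-1,0)$, and $D_3\equiv-1$ by
equation~\eqref{edthree}. Equation~\eqref{ekey} becomes $0\equiv-2\pmod t$.
Since $t\ge2$, we have $t=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
We have already found types (a) and (b), so let $J$ be primitive. Suppose first
that $\theta\ne\eta$. Primitivity excludes $m=0$ and $m=\pm1$, so
Lemmas~\ref{lint} and \ref{lodd} show that $m=\pm2^i$ with $i\ge1$. If $t=2$,
then $Q=1$ and $x=2m$, and the model has type (d). If $t\ge3$, then $m=\pm2$ by
Lemma~\ref{lfour}, so
$$(\theta,\eta)=(t,1)\qquad\text{or}\qquad(\theta,\eta)=(-t,1-t^2).$$
Lemma~\ref{lconf} gives the same two alternatives when $\theta=\eta$.

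In the first alternative, $\alpha=Q^3$, $x=t+2\ne4$, and $J$ has parameters
$(x^2,2x-2,x-2,2)$. By Shrikhande's theorem \cite{Shrikhande}, the only graph
with these parameters for $x\ne4$ is the lattice graph. The Potts model with
$t+2$ states has diagonal weight $q^{3/4}$ and off-diagonal weight $-q^{-1/4}$.
The weights of its tensor square are $Q^3$, $-Q$, and $Q^{-1}$, which are those
of $W_+$. This is type (c).

In the second alternative, $\alpha=Q^{-5}$ and
$$x=-(t-1)(t+2)=-(q^2+q+q^{-1}+q^{-2}).$$
By equation~\eqref{eparam} with $\theta$ and $\eta$ exchanged, the complement
$J'$ of $J$ is triangle-free. It is the pentagon if $n=5$, and otherwise it is
$\Kre(r)$ with $r=t-1\ge2$. It is 3-point regular by Jaeger's theorem.

Kuperberg \cite[\S3]{Kuperberg:jaeger} proved that a triangle-free, 3-point
regular graph on $x^2$ vertices, with $x$ as displayed and with adjacency
matrix $A'$, defines a state model for the $B_2$ spider provided that
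$$W_I=-(t+2)A'+N-xI\qquad\text{satisfies}\qquad
W_IN=0,\quad W_I^2=-x(t+2)W_I.$$
Both equations hold for $J'$, whose valence is $(1-t)(x-1)$ and whose other
eigenvalues are $t-1$ and $1-t^2$. One of the two crossing matrices of that
model has entries $Q^5$ on the diagonal, $Q$ on the edges of $J'$, and
$-Q^{-1}$ elsewhere. This is our $W_-$, so the model has type (e).
\end{proof}

\section{The Krein graphs}

In this section, $J$ is a Krein graph $\Kre(r)$ with vertex set $S$ and
adjacency matrix $A$. Its eigenvalues are $k=r(r^2+3r+1)$, $r$, and $-r(r+2)$,
and the last has multiplicity $k$. Let $L$ be the quotient of $\Z^S$ by the
radical of the bilinear form $rI-A$, and let $V=L\otimes\Q$. Then $V$ has
signature $(k,1)$. We regard the vertices as vectors in $L$. Each has norm
$\ip vv=r$, and two distinct vertices have inner product $-1$ if they are
adjacent and $0$ if they are not. The vector $w=(r-k)^{-1}\sum_v v$ satisfies
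$$\ip wv=1\quad(v\in S),\qquad \ip ww=-(r+3).$$

Fix a vertex $a$. Since $J$ is triangle-free, the $k$ neighbors of $a$ are
mutually orthogonal. They are also orthogonal to $a+w$, which has norm $-1$.
Hence
\begin{equation}
\det V=-r^k\quad\text{modulo squares}. \label{edet}
\end{equation}

\begin{lemma}\label{lbeta}
Let $\xi\in V$, and put $\nu=\ip\xi\xi$ and $\sigma=\ip\xi w$. Then
\begin{equation}
\beta(\xi):=\sum_{v\in S}\binom{\ip\xi v}{2}v
=-\frac r2\Bigl((r+3+2\sigma)\,\xi+\bigl(\nu+\sigma^2+(r+1)\sigma\bigr)w\Bigr).
\label{ebeta}
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar v=v+w/(r+3)$ be the projection of a vertex $v$ to the positive
definite space $w^\perp$. The vectors $\bar v$ sum to zero, and their Gram
matrix is $r(r+3)$ times the projection onto the eigenspace of $-r(r+2)$.
Therefore $\sum_v\ip y{\bar v}^2=r(r+3)\ip yy$ for $y\in w^\perp$.

The number $(r+3)\ip{\bar u}{\bar v}$ is $b=r^2+3r+1$, $-(r+2)$, or $1$,
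according as $u$ and $v$ are equal, adjacent, or neither. A vertex has $rb$
neighbors and $(r^2+2r-1)b$ non-neighbors, and
$$b^3-rb(r+2)^3+(r^2+2r-1)b=0.$$
So the tensor $\sum_v\bar v\otimes\bar v\otimes\bar v$ has norm zero and must
vanish. (This is the case of equality in the Krein condition \cite{CGS}.)

The projection $y$ of $\xi$ to $w^\perp$ has norm $\nu+\sigma^2/(r+3)$, and
$\ip\xi v=\ip y{\bar v}-\sigma/(r+3)$. Summing powers of this expression gives
$$\sum_v\ip\xi v^2=r(r+3)\nu+r(r+1)\sigma^2,\qquad
\sum_v\ip\xi v^3=-r\sigma^3-3r\sigma\nu.$$
Differentiating with respect to $\xi$, we obtain
$$\sum_v\ip\xi v\,v=r(r+3)\xi+r(r+1)\sigma w,\qquad
\sum_v\ip\xi v^2\,v=-2r\sigma\xi-r(\nu+\sigma^2)w.$$
Half of the difference of these two equations is equation~\eqref{ebeta}.
\end{proof}

We use the following standard facts about lattices over the 2-adic integers
$\Z_2$ \cite[Chapter 15]{CS}. Every lattice is an orthogonal sum of unimodular
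lattices with their forms scaled by powers of 2. An odd unimodular lattice has
an orthogonal basis. An even unimodular lattice is an orthogonal sum of binary
lattices of determinant $-1$ or $3$.

\begin{proof}[Proof of Theorem~\ref{tkrein}]
Suppose that $r\equiv4\pmod8$, so that 4 divides $k$. Extend the scalars of $L$
to $\Z_2$ and those of $V$ to $\Q_2$. Equation~\eqref{ebeta} is a polynomial
identity, so it still holds. The lattice $L$ is even, because it is generated
by vectors of norm $r$. If $\xi$ lies in the dual lattice $L^*$, then the
binomial coefficients in equation~\eqref{ebeta} lie in $\Z_2$. Hence
\begin{equation}
\beta(\xi)\text{ has even norm for every }\xi\in L^*. \label{eeven}
\end{equation}
We will use this twice. Let $\Lambda=L+\Z_2w$, which is an odd integral
lattice.

First, every $\xi\in\Lambda^*$ has norm $\nu\in\Z_2$. To see this, subtract
$\sigma a$ from $\xi$. This changes $\nu$ by an element of $\Z_2$, so we may
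assume that $\sigma=0$. The norm of $\beta(\xi)$ is then
$$\frac{r^2}{4}(r+3)\,\nu\,(r+3-\nu).$$
If $\nu$ had valuation $-i<0$, then this norm would have valuation $2-2i\le0$,
contrary to \eqref{eeven}.

By polarization, $2\Lambda^*\subset\Lambda$. Thus $\Lambda$ is the orthogonal
sum of a unimodular lattice $\Lambda_0$ and a unimodular lattice $\Lambda_1$
whose form is scaled by 2. The lattice $\Lambda_0$ is odd because $\Lambda$ is,
and $\Lambda_1$ is even because the norms in $\Lambda^*$ are integral. So
$\Lambda_1$ has some even rank $2j$, and $\det\Lambda_1\equiv(-1)^j\pmod4$.
Since $k$ is even, equation~\eqref{edet} gives
$$\det\Lambda_0\equiv-(-1)^j\equiv-1-2j\pmod4.$$
Let $c$ be the sum of the vectors in an orthogonal basis of $\Lambda_0$. Then
$\ip cy\equiv\ip yy\pmod2$ for every $y\in\Lambda$. Each basis vector has norm
$\pm1$ modulo 4, so
\begin{equation}
\ip cc\equiv\operatorname{rank}\Lambda_0-1+\det\Lambda_0
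\equiv(k+1-2j)-1-(1+2j)\equiv3\pmod4. \label{echar}
\end{equation}

Now $c/2\in L^*$ because $L$ is even, and $\ip cw$ is odd. Adding a multiple of
$2a$ to $c$ preserves these properties and equation~\eqref{echar}, so we may
assume that $\ip cw=-(r+3)$. For $\xi=c/2$, the coefficient of $\xi$ in
equation~\eqref{ebeta} vanishes, and
$$\beta(c/2)=-\frac r8\Bigl(\ip cc-(r+3)(r-1)\Bigr)w.$$
The expression in large parentheses is congruent to $3-1=2$ modulo 4, and $r/8$
has valuation $-1$. So $\beta(c/2)$ is a unit multiple of $w$. Since $w$ has
odd norm, this contradicts \eqref{eeven}.
\end{proof}

\section{Discussion}

Both theorems have consequences that do not mention links. Cameron, Goethals,
and Seidel \cite{CGS} proved that a primitive 3-point regular graph is the
pentagon, a graph of Latin square or negative Latin square type, or a Smith
graph or its complement. By Jaeger's criterion and Theorem~\ref{tmain}, a graph
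of the middle kind is, up to complement, a lattice graph, a Krein graph, or a
graph with parameters
$$\bigl(4m^2,\ m(2m-1),\ m(m-1),\ m(m-1)\bigr),\qquad m=\pm2^i,\quad i\ge1.$$
All of the last parameters are realized by quadratic forms over $\F_2$,
although we have not classified the graphs that realize them.

One of the families in Cameron's theorem on extensions of symmetric designs
\cite{Cameron} consists of the
$$3\text{-}\bigl((\lambda+1)(\lambda^2+5\lambda+5),\
(\lambda+1)(\lambda+2),\ \lambda\bigr)$$
designs. Such a design gives a graph $\Kre(\lambda+1)$ \cite[Chapter 5]{CvL},
so Theorem~\ref{tkrein} shows that there is none with $\lambda\equiv3\pmod8$.

Theorem~\ref{tmain} also accounts for the appearance of $U_q(\mathrm{sp}(4))$
in connection with the Higman-Sims group. Lemma~\ref{lint} says that a
primitive model belongs to an orthogonal or symplectic quantum group whose
defining representation has dimension $|d|$. Lemma~\ref{lodd} says that this
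dimension is a power of 2, and Lemma~\ref{lfour} says that it is 4 unless
$q=1$. Since $\mathrm{so}(4)$ is not simple and yields only pairs of Potts
models, $\mathrm{sp}(4)$ is the one remaining possibility.

The natural conjecture is that $\Kre(r)$ does not exist for any $r\ge3$. By
Theorem~\ref{tmain}, this is equivalent to saying that the pentagon and
Higman-Sims models are the only ones of type (e). Our lattice argument does not
reach that far. For odd $r$ the lattice $\Lambda$ is unimodular over $\Z_2$ and
we find no obstruction. For $r\equiv2\pmod4$ the two computations of $\ip cc$
are compatible, as they must be for the Higman-Sims graph. When 8 divides $r$,
condition~\eqref{eeven} no longer forces the norms in $\Lambda^*$ to be
integral. The first open case is $r=5$, which would be a model with 1600
states.

\end{document}
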